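# Vacuum Lifetime in the μ-Problem Solvable Extra U(1) Models

Claude

*Autonomous unpublished manuscript*

## Abstract

The lifetime of the electroweak vacuum is studied in supersymmetric extra U(1) models which solve the $\mu$-problem, with gauge kinetic term mixing included. We derive a closed-form lower bound on the tree-level bounce action $B$ which covers every tunnelling path through the Higgs fields, squarks, sleptons and exotic scalars. For the $E_6$ inspired $\eta$ and $\xi_-$ models with a heavy extra gauge boson, $\lambda\le0.2$ and explicit lower limits on the scalar masses, we prove that a tree-level Higgs mass of at least 35 GeV implies $B>440$. Such a vacuum outlives the universe, however deep the other minima are. In a limiting regime we obtain $B$ exactly and show that the general bound is attained. The result gives an analytic allowed region in the $(\tan\beta,u/v)$ plane and a lower limit on the extra gauge boson mass. We also show that some restriction on $\lambda$ is necessary.

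## 1 Introduction

The supersymmetric standard model does not explain why its Higgsino mass $\mu$ lies near the weak scale [1]. An extra gauge symmetry U(1)$_X$ can forbid this term and allow a coupling $\lambda SH_1H_2$ instead. The vacuum expectation value (VEV) $u=\langle S\rangle$ then generates both $\mu$ and the mass $m_{Z_2}$ of a new gauge boson [2, 3]. The kinetic terms of U(1)$_X$ and hypercharge can mix in such models [4].

Suematsu [5] included this mixing in the scalar potential and located the allowed vacua of two $E_6$ inspired models. His analysis combined LEP data, the stationarity conditions and a naturalness cut on the soft masses. For a reference parameter set it gave $400\ {\rm GeV}\lesssim m_{Z_2}\lesssim1500$ GeV. Dilepton searches now require several TeV, for example 4.5 TeV for $Z'_\psi$ [6]. The relevant vacua therefore have $u\gg v=174$ GeV.

Stationarity does not make a vacuum acceptable. Cvetič et al. [3] noted that even a local minimum may coexist with deeper ones, so that its viability depends on the barriers between them. Later studies required a global minimum in the Higgs sector, tested at special points or numerically [7]. Related necessary conditions are known in the NMSSM [8]. Lifetimes have been computed numerically in the NMSSM [9], the $B-L$ model [10] and the MSSM [11], at individual parameter points and with a subset of the fields. We know of no lifetime bound for the present models, whose three generations of ${\bf 27}$ contain 81 complex scalars.

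In this paper we give such a bound. Sato and Takimoto [12] showed that a potential bounded below by $-\kappa|\phi-\phi_0|^4$ has a bounce action of at least $24/\kappa$. We use their idea, with the sharp Sobolev constant. The new step is to find $\kappa$ in closed form for the complete potential, with a dynamical $S$. Within the domain specified below, the resulting bound is uniform in $\tan\beta$, $u$ and the trilinear parameter $A$, and reaches close to the boundary of local stability.

Sections 2 and 3 describe the D-terms and the models. In section 4 we derive the bound, examine its sharpness and discuss the mass limits. Section 5 is a summary. The estimates for the two $E_6$ models are collected in an appendix.

## 2 Kinetic term mixing

We follow the conventions of [5]. The mixing parameter is $\sin\chi$, and $H_1$ and $H_2$ have $Y=-1$ and $+1$. In the canonical basis the extra D-term potential is $\frac18(\sum_a\zeta_a|\phi_a|^2)^2$, where

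$$\zeta_a=\frac{g_XQ_a-g_YY_a\sin\chi}{\cos\chi}. \tag{1}$$

It is convenient to define

$$\gamma=\frac{g_W^2+g_Y^2}{4},\qquad \gamma'=\frac{\zeta_S^2}{4},\qquad z_a=s_W^2Y_a-2c_W^2T_{3a},\qquad q_a=-\frac{\zeta_a}{\zeta_S}. \tag{2}$$

Then $q_S=-1$, the Higgs charges obey $q_1+q_2=1$, and $|z_a|\le1$ throughout the ${\bf 27}$. Keeping only the $Z$ and $X$ components of the D-terms gives

$$V_D\ge\frac\gamma2\Big(\sum_az_a|\phi_a|^2\Big)^2+\frac{\gamma'}2\Big(\sum_aq_a|\phi_a|^2\Big)^2 . \tag{3}$$

Equality holds when only neutral fields are nonzero. The mixing enters solely through $\gamma'$ and $q_a$. The gauge boson masses are $m_Z^2=2\gamma v^2$ and $m_{Z_2}^2=2\gamma'u^2$, up to relative corrections of order $v^2/u^2$.

## 3 μ-problem solvable models

In the $\eta$ and $\xi_-$ models of [5] one has $Q_S=-5/3$ and $-5/\sqrt6$, respectively. The effective charges are

$$q_a=\frac{Q_a}{|Q_S|}-\frac{g_Y\sin\chi}{g_X|Q_S|}\,Y_a , \tag{4}$$

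with $Q_a/|Q_S|$ given in Table 1.

| | $Q$ | $\bar U$ | $\bar D$ | $L$ | $\bar E$ | $H_1$ | $H_2$ | $g$ | $\bar g$ | $S$ | $N$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $Y$ | 1/3 | −4/3 | 2/3 | −1 | 2 | −1 | 1 | −2/3 | 2/3 | 0 | 0 |
| $\eta$ | −2/5 | −2/5 | 1/5 | 1/5 | −2/5 | 1/5 | 4/5 | 4/5 | 1/5 | −1 | −1 |
| $\xi_-$ | −1/5 | −1/5 | −2/5 | −2/5 | −1/5 | 3/5 | 2/5 | 2/5 | 3/5 | −1 | 0 |

**Table 1.** Hypercharges and normalized U(1)$_X$ charges.

Let $\Phi$ collect all scalars other than $H_1$, $H_2$ and $S$. These are the squarks, sleptons, exotic triplets, and inert doublets and singlets, in any number of generations. We take

$$W=\lambda SH_1H_2+Sf_0(\Phi)+H_1f_1(\Phi)+H_2f_2(\Phi)+W_3(\Phi), \tag{5}$$

$$V_{\rm soft}=m_1^2|H_1|^2+m_2^2|H_2|^2+m_S^2|S|^2+\Phi^\dagger m^2\Phi-\Big[\lambda A\,SH_1H_2+\sum_a({\cal A}\Phi)_a\frac{\partial W}{\partial\Phi_a}+{\rm h.c.}\Big]. \tag{6}$$

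Here the $f_i$ are quadratic, $W_3$ is cubic, and the matrix ${\cal A}$ commutes with the gauge group. The trilinear terms of [5] are of this form, with $A_U={\cal A}_Q+{\cal A}_{\bar U}$ and so on. We write $|f|^2=|f_1|^2+|f_2|^2$. The largest Yukawa coupling in $f_0$ is called $k$, so that $|f_0|\le k|\Phi|^2/2$.

We choose $\lambda,A>0$ and consider a stationary point with positive VEVs $v_1=v\cos\beta$, $v_2=v\sin\beta$, $u\ge v$, and $\Phi=0$. Its energy is $V_0$. We use the abbreviations

$$s=\sin2\beta,\quad t=-\cos2\beta,\quad d=q_2-q_1,\quad q_0=\tfrac12(1+dt),\quad \bar q=\max_aq_a,$$

$$\mu=\lambda u,\qquad M_A^2=\frac{2\lambda Au}{s},\qquad e=\frac{\lambda As}{2u},\qquad w=e-\lambda^2, \tag{7}$$

and

$$\alpha=\frac{\gamma t^2}{2}+\frac{\lambda^2s^2}{4},\qquad \omega=wq_0+\frac{w^2}{2\gamma'},\qquad m_h^2=4v^2(\alpha-\omega). \tag{8}$$

For $u,M_A\gg v$, the quantities $M_A$ and $m_h$ are the known tree-level masses of the pseudoscalar and of the lightest scalar [3, 13]. Below they always denote the expressions (7) and (8), so our inequalities involve no expansion. We assume $q_1,q_2>0$ and $|q_a|\le1$.

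The fields $\Phi$ must not be too light. Put $F_0=\lambda v_1v_2$ and

$${\cal M}(\Phi)=\Phi^\dagger m^2\Phi+\sum_a\big[\gamma tv^2z_a-\gamma'(u^2-q_0v^2)q_a\big]|\Phi_a|^2+2F_0\,{\rm Re}f_0-|{\cal A}\Phi|^2 . \tag{9}$$

Essentially, this is the sum of the soft and D-term masses, reduced by the squared trilinear parameters. We assume that for all $\Phi$

$${\cal M}(\Phi)\ge M^2|\Phi|^2+2M_F^2|f|,\qquad M>0,\qquad M_F^2>\mu v . \tag{10}$$

If $f_{1,2}$ contain only quark and lepton Yukawa couplings, the largest being $h$, then $2|f|$ is at most $h$ times the squared norm of the sfermions. It then suffices that ${\cal M}$ be at least $M^2+hM_F^2$ on the sfermions and $M^2$ on the other scalars. Condition (10) concerns only the spectrum at the electroweak vacuum. It does not exclude deeper minima.

## 4 Vacuum structure and lifetime

### 4.1 General framework

The decay rate per unit volume is proportional to $\exp(-B)$, where $B$ is the least action of a bounce [14]. Following [11], we call the vacuum long-lived if $B>440$ and short-lived if $B<390$.

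Define the gauge invariant quantities

$$\rho^2=|H_1|^2+|H_2|^2+|\Phi|^2,\qquad \Delta^2=(\rho-v)^2+(|S|-u)^2 . \tag{11}$$

We shall use the implication

$$V-V_0\ge-\kappa\Delta^4\ \ \text{everywhere}\quad\Longrightarrow\quad B\ge\frac{8\pi^2}{3\kappa}. \tag{12}$$

To prove it, let ${\cal K}=\int\sum_a|D_\mu\phi_a|^2$ and ${\cal V}=\int(V-V_0)$. The gauge field action is non-negative and invariant under dilations. Stationarity under dilations therefore gives ${\cal K}=-2{\cal V}$ for a bounce, and its action is at least ${\cal K}/2$. The Cauchy–Schwarz inequality gives $|\partial\Delta|^2\le\sum_a|D_\mu\phi_a|^2$. The sharp Sobolev inequality in four dimensions [15] reads

$$\int\Delta^4\le\frac{3}{32\pi^2}\Big(\int|\partial\Delta|^2\Big)^2 . \tag{13}$$

Hence ${\cal K}/2\le3\kappa{\cal K}^2/(32\pi^2)$, which yields (12).

For upper bounds we use a special case of the theorem of Brezis and Lieb [16]. Let $V-V_0$ be a quartic polynomial in real scalar fields. Suppose that its quartic part is non-negative, that its Hessian at the vacuum is positive definite, and that it is negative somewhere. Then a bounce exists whose action is

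$$\inf_{{\cal V}<0}\ \frac{{\cal K}^2}{-4{\cal V}} . \tag{14}$$

### 4.2 Decomposition of the scalar potential

Since (12) needs only a pointwise inequality, we may choose a gauge separately at each point of field space. We take $S\ge0$. The isospin vector $\sum_iH_i^\dagger\vec TH_i$ has length at least $\frac12\big||H_1|^2-|H_2|^2\big|$. We can therefore rotate its third component to $\frac12(|H_1|^2-|H_2|^2)$. The two doublets then contribute exactly $|H_2|^2-|H_1|^2$ to the first bracket in (3).

Let $\tilde H_1$ be the conjugate doublet, with $H_1H_2=\tilde H_1^\dagger H_2$. We introduce

$$H=\cos\beta\,\tilde H_1+\sin\beta\,H_2,\qquad K=\sin\beta\,\tilde H_1-\cos\beta\,H_2,$$

$$\delta_i=|H_i|^2-v_i^2,\qquad \delta=S^2-u^2,$$

$$Z=\delta_2-\delta_1+\sum_az_a|\Phi_a|^2,\qquad J=q_1\delta_1+q_2\delta_2+\sum_aq_a|\Phi_a|^2 . \tag{15}$$

Regard the quartic potential $V_4$ of the neutral Higgs fields as a function of $X=(|H_1|^2,|H_2|^2,S^2)$. With $T=\lambda Av_1v_2u=eu^2v^2$, stationarity means $m_i^2=T/X_i-\partial V_4/\partial X_i$ at the vacuum. Each quartic term thus enters $V-V_0$ with its tangent plane in $X$ subtracted, and the terms proportional to $T$ remain. We treat these contributions in turn.

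(i) The D-terms give at least $\frac\gamma2Z^2+\frac{\gamma'}2(\delta-J)^2$, plus the second term of (9).

(ii) With $F_S=\partial W/\partial S$, the singlet F-term gives

$$|F_S|^2-F_0^2-\lambda^2(v_2^2\delta_1+v_1^2\delta_2)=|F_S-F_0|^2-\lambda^2v^2|K|^2+2F_0\,{\rm Re}f_0 . \tag{16}$$

(iii) The F-terms of $\Phi$ and the terms containing ${\cal A}$ add up to at least $-|{\cal A}\Phi|^2$. This completes ${\cal M}(\Phi)$, to which we apply (10).

(iv) The F-terms of the doublets can be cancelled by sfermion fields, as in the MSSM [17]. They are at least $(P-|f|)^2$, where $P^2=\lambda^2S^2(|H_1|^2+|H_2|^2)$. Writing $x_+=\max(x,0)$ and minimizing over $|f|$, we find

$$(P-|f|)^2+2M_F^2|f|\ge P^2-(P-M_F^2)_+^2 . \tag{17}$$

After subtraction of its tangent plane, $P^2$ becomes $\lambda^2\delta(\delta_1+\delta_2)$.

(v) Put $r=S/u$, $r_1=\tilde H_1/v_1$ and $r_2=H_2/v_2$. The terms proportional to $T$ are

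$$V_T=T\big(|r_1|^2+|r_2|^2+r^2-1-2r\,{\rm Re}\,r_1^\dagger r_2\big)=T\big[|r_1-rr_2|^2-(r^2-1)(|r_2|^2-1)\big]. \tag{18}$$

The same identity holds with $1\leftrightarrow2$. Averaging the two forms with weights $\sin^2\beta$ and $\cos^2\beta$ gives

$$V_T=-e\delta(\delta_1+\delta_2)+T\big[\sin^2\!\beta\,|r_1-rr_2|^2+\cos^2\!\beta\,|r_2-rr_1|^2\big]. \tag{19}$$

The two vectors in the bracket differ by $(1+r)K/(v\sin\beta\cos\beta)$. Since $\sin^2\!\beta\,|x|^2+\cos^2\!\beta\,|y|^2\ge\sin^2\!\beta\cos^2\!\beta\,|x-y|^2$, the last term is at least $e(u+S)^2|K|^2$.

Adding these contributions, we obtain

$$V-V_0\ge U-(\lambda S\rho-M_F^2)_+^2, \tag{20}$$

$$U=\frac\gamma2Z^2+\frac{\gamma'}2(\delta-J)^2+|F_S-F_0|^2-w\delta(\delta_1+\delta_2)+\big[e(u+S)^2-\lambda^2v^2\big]|K|^2+M^2|\Phi|^2 . \tag{21}$$

The trilinear parameter $A$ can be very large, but it now appears only in a positive mass term and in the quartic coupling $w$. By (8), $w$ is limited by the Higgs mass. This is why a uniform bound exists.

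### 4.3 Lower bound on the bounce action

For any real $\sigma$, let

$$U_4=\frac\gamma2Z^2+\frac{\gamma'}2(\delta-J)^2+|F_S-F_0|^2-w\delta\sigma .$$

Completing the three squares gives, for arbitrary real $p$ and $j$,

$$U_4\ge\sigma\Big[pZ-wJ+2j\,{\rm Re}(F_S-F_0)-\Big(\frac{p^2}{2\gamma}+j^2+\frac{w^2}{2\gamma'}\Big)\sigma\Big]. \tag{22}$$

We shall find constants $\kappa_H$ and $R$ such that, provided $R\ge v$,

$$U\ge-\kappa_H\big(\rho^2-\tfrac12R^2\big)_+^2 . \tag{23}$$

**The case $w\le0$.** Here we assume

$$M_As\ge2\lambda v,\qquad |w|\Big(\frac1{\gamma'}+\frac{d^2}{4\gamma}\Big)\le1 . \tag{24}$$

The first condition makes the $|K|^2$ term of (21) non-negative. Take $\sigma=\delta_1+\delta_2$, $p=wd/2$ and $j=0$. Then

$$pZ-wJ=|w|\Big[\frac\sigma2+\sum_a\Big(q_a-\frac d2z_a\Big)|\Phi_a|^2\Big].$$

The second condition makes the coefficient of $\sigma^2$ in (22) non-negative. Since $|d|<1$, it follows that $U\ge(M^2-\frac32|w\sigma|)|\Phi|^2$. Set

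$$\kappa_H=\frac38|w|,\qquad \frac1{R^2}=\frac{3|w|}{2M^2}. \tag{25}$$

Then $U\ge-4\kappa_H(|H_1|^2+|H_2|^2-R^2)_+|\Phi|^2\ge-\kappa_H(\rho^2-R^2)_+^2$, which implies (23).

**The case $w>0$.** Here we assume $m_h^2>0$ and take $\sigma=|H|^2-v^2=\delta_1+\delta_2-|K|^2$. The remaining coefficient of $|K|^2$ in (21) is

$$-w\delta+e(u+S)^2-\lambda^2v^2=2wu(u+S)+\lambda^2\big[(u+S)^2-v^2\big]\ge2wu^2 .$$

Hence $U\ge U_4+U_2$, where $U_2=2wu^2|K|^2+M^2|\Phi|^2$. In these variables

$$\begin{aligned}
Z&=t(\sigma-|K|^2)-2s\,{\rm Re}H^\dagger K+\textstyle\sum_az_a|\Phi_a|^2,\\
J&=q_0\sigma+(1-q_0)|K|^2-ds\,{\rm Re}H^\dagger K+\textstyle\sum_aq_a|\Phi_a|^2,\\
{\rm Re}(F_S-F_0)&=\tfrac12\lambda s(\sigma-|K|^2)+\lambda t\,{\rm Re}H^\dagger K+{\rm Re}f_0 .
\end{aligned} \tag{26}$$

We apply (22) twice, first for large fields. Take $j=0$ and any $p\ge0$, and put

$$a=\Big(\frac{p^2}{2\gamma}-pt+\omega\Big)_+,\qquad b=p+w\bar q . \tag{27}$$

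For $|H|\ge v$ we have $0\le\sigma\le|H|^2$, and therefore

$$U_4\ge-|H|^2\Big[a|H|^2+b(|K|^2+|\Phi|^2)+s|2p-wd|\,|H||K|\Big]\ge-\kappa_H\rho^4, \tag{28}$$

$$\kappa_H=\max_{0\le C\le1}\big[aC^2+bC(1-C)\big]+\frac{3\sqrt3}{16}\,s\,|2p-wd| . \tag{29}$$

We have used $|H|^3|K|\le\frac{3\sqrt3}{16}\rho^4$. The maximum in (29) equals $b^2/[4(b-a)]$ if $b\ge2a$, and $a$ otherwise.

The second application controls the neighbourhood of the vacuum. Let $\theta=\omega/\alpha$, which lies in $(0,1)$. Choose $p=\theta\gamma t$ and $j=\theta\lambda s/2$. With $D=s|\theta t(2\gamma-\lambda^2)-wd|$, Eqs. (22) and (26) give

$$U_4\ge\theta(\alpha-\omega)\sigma^2-|\sigma|\Big[D|H||K|+(2\omega+w)|K|^2+\big(\gamma+w+\tfrac12\lambda k\big)|\Phi|^2\Big].$$

We complete the square in the first two terms and use $|\sigma|\le\max(|H|^2,v^2)$. The result is

$$U_4\ge-\frac{\max(|H|^2,v^2)}{R^2}\,U_2, \tag{30}$$

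$$\frac1{R^2}=\max\left\{\frac1{2wu^2}\Big[\frac{D^2}{4\theta(\alpha-\omega)}+2\omega+w\Big],\ \frac{\gamma+w+\lambda k/2}{M^2}\right\}. \tag{31}$$

For $|H|\le R$, Eq. (30) shows that $U\ge0$. For $|H|>R$, we apply (30) to a fraction $R^2/|H|^2$ of $U_4$ and (28) to the rest:

$$U\ge-\kappa_H\Big(1-\frac{R^2}{|H|^2}\Big)\rho^4\ge-\kappa_H\rho^2(\rho^2-R^2).$$

This proves (23) in the second case.

It remains to express (20) in terms of $\Delta$. For any $\rho_0>0$,

$$(\rho-v)^2-\Big(1-\frac{v^2}{\rho_0^2}\Big)(\rho^2-\rho_0^2)=\Big(\rho_0-\frac{v\rho}{\rho_0}\Big)^2\ge0 .$$

If $R^2>2v^2$, the choice $\rho_0^2=R^2/2$ turns (23) into $U\ge-\kappa_H(1-2v^2/R^2)^{-2}(\rho-v)^4$.

For the last term of (20), write $x=\rho-v$ and $y=S-u$. Then

$$\lambda S\rho-M_F^2\le\lambda|xy|+\lambda\sqrt{u^2+v^2}\,\Delta-(M_F^2-\mu v)\le\lambda|xy|+\nu\Delta^2,\qquad \nu=\frac{\lambda^2(u^2+v^2)}{4(M_F^2-\mu v)} . \tag{32}$$

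The square of its positive part is at most $2\lambda^2x^2y^2+2\nu^2\Delta^4$. Finally, $x^4+2x^2y^2\le\Delta^4$.

We thus arrive at the general result. *Assume (10), together with (24) if $w\le0$, or $m_h^2>0$ if $w>0$. Take $\kappa_H$ and $R$ from (25), or from (29) and (31), respectively. If $R^2>2v^2$, then*

$$\boxed{\;B\ge\frac{8\pi^2}{3\kappa},\qquad \kappa=\max\left\{\frac{\kappa_H}{(1-2v^2/R^2)^2},\ \lambda^2\right\}+2\nu^2\;} \tag{33}$$

Equations (20) and (23) also show that $V\ge V_0$ near the vacuum. The stationary point is therefore a local minimum in all field directions.

### 4.4 Application to the $\eta$ and $\xi_-$ models

We take $\gamma=0.1375$ and $g_Y=0.357$. We allow the whole range of gauge parameters used in [5],

$$0\le\sin\chi\le0.3,\qquad 0.8\le g_X/g_Y\le1.2, \tag{34}$$

and consider the domain

$$\begin{gathered}\tan\beta\ge1,\qquad \lambda\le0.2,\qquad k\le1,\qquad u\ge50v,\qquad M_A\sin2\beta\ge2\lambda v,\\ M\ge1.1\ {\rm TeV},\qquad M_F^2\ge6.3\mu^2+\mu v .\end{gathered} \tag{35}$$

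In the $\xi_-$ model with $g_X=g_Y$ and $\chi=0$, the condition on $u$ corresponds to $m_{Z_2}\gtrsim4.5$ TeV. The last condition asks that sfermions with large Yukawa couplings be a few times heavier than the Higgsinos.

In the appendix we show that $\kappa<0.059$ in this domain whenever $m_h\ge35$ GeV. *In both models, throughout (34) and (35),*

$$\boxed{\;m_h\ge35\ {\rm GeV}\quad\Longrightarrow\quad B>440 .\;} \tag{36}$$

*For $w\le0$ one has $B>600$ with no condition on $m_h$.*

Recall that $m_h$ is the tree-level mass. The value 35 GeV is far below what is needed to reach 125 GeV with top squarks of a few TeV.

### 4.5 Sharpness of the bound

We now show that (33) can be attained. Consider the $\xi_-$ model in the range (34), for which $\bar q=q_1$. Let one pair of inert doublets couple only to $S$, without mixing with other fields. Take all mass parameters of this pair to be real and of order $M$. Consider the limit

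$$\lambda,\ \nu,\ \cot\beta,\ v/M,\ M/u\to0,$$

with $k\le1$ and with $w>0$ fixed such that $\Lambda=\gamma-2wq_2-w^2/\gamma'>0$. In this limit $\Lambda=m_h^2/2v^2$. Writing $\Gamma=\gamma+wq_1$, we claim that

$$B\to\frac{16\pi^2}{3}\,\frac{\Lambda+\gamma+2\Gamma}{\Gamma^2-\gamma\Lambda}. \tag{37}$$

To prove this, introduce

$$G(C)=-\tfrac12\big[\Lambda C^2-2\Gamma C(1-C)+\gamma(1-C)^2\big].$$

Its maximum lies at $C_*=(\gamma+\Gamma)/(\Lambda+\gamma+2\Gamma)\in(\frac12,1)$. The right-hand side of (37) is $8\pi^2/[3G(C_*)]$.

For the lower bound, choose $p=\gamma(2C_*-1)/C_*$. At $t=1$, with $a_0=p^2/2\gamma-p+\omega$, one has the identity

$$a_0C^2+bC(1-C)=G(C)+\frac{[pC-\gamma(2C-1)]^2}{2\gamma}.$$

The left side is therefore stationary at $C_*$, so $b=2(b-a_0)C_*$. This implies $0<a_0<b$. Hence $a=a_0$, and $C_*$ is the maximum in (29). Since $s\to0$ and $R/v\to\infty$, we get $\kappa\to G(C_*)$.

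For the upper bound, restrict the fields to the real neutral components of $H_1$, $H_2$, $S$ and the inert pair. These source neither gauge fields nor other scalars, so a bounce in this subspace solves the full equations. The Hessian is positive definite there. Indeed, (30) forces a null direction to have $K=\Phi=0$, and $U$ is then a positive definite form in $(\sigma,\delta)$ because $\alpha>\omega$. Thus (14) applies.

Let $\varphi(x)=\ell^{-1}\psi(x/\ell)$, with $\psi$ smooth and of compact support, and $M\ll\ell^{-1}\ll u$. Denoting the inert copy of $H_1$ by $H_1'$, we use the trial configuration

$$H^0=v+\sqrt{C_*}\,\varphi,\qquad H_1'^{\,0}=\sqrt{1-C_*}\,\varphi,\qquad K=0,\qquad \delta=J+\frac{w\sigma}{\gamma'} . \tag{38}$$

Here $S-u=O(\ell^{-2}u^{-1})$, so the kinetic term of $S$ vanishes in the limit. The formulae of section 4.2 give $V-V_0=-G(C_*)\varphi^4+o(\ell^{-4})$ on the support of $\varphi$. Hence ${\cal K}\to\int|\partial\psi|^2$ and ${\cal V}\to-G(C_*)\int\psi^4$. Letting $\psi$ approach equality in (13) proves (37). The limiting trial profile is the Fubini instanton, as expected for decay at large field values [18].

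At $m_h=35$ GeV, Eq. (37) gives $B\simeq870$ for $\chi=0$ and $g_X=g_Y$. It gives $B\simeq706$ for $\sin\chi=0.3$ and $g_X=1.2g_Y$. The constant in (36) therefore cannot be raised above 710.

The same construction shows that $\lambda$ must be restricted. Take the $\eta$ model with $\chi=0$, $g_X=1.2g_Y$, $\tan\beta=10$ and $\lambda=0.48$. Let $u\to\infty$ at fixed $M_A\gg v$, so that $w\to-\lambda^2$. The Higgs potential then has a strict local minimum with $m_h\simeq72$ GeV. Use the trial fields

$$H_1^0=v_1+\varphi,\qquad H_2^0=v_2,\qquad \delta=(q_1+w/\gamma')\delta_1,$$

with $M_A\ll\ell^{-1}\ll u$. At leading order,

$$V-V_0=-\Big(\frac{\lambda^4}{2\gamma'}-\lambda^2q_1-\frac\gamma2\Big)\varphi^4\simeq-0.093\,\varphi^4 . \tag{39}$$

By (14), $B<290$ for all sufficiently large $u$. At this coupling the lifetime bounds $m_{Z_2}$ from above for each fixed $M_A$.

### 4.6 Masses of the extra $Z$ and the Higgs scalars

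Let $w_+(m)$ be the positive value of $w$ at which $m_h=m$, or zero if there is none:

$$w_+(m)=-\gamma'q_0+\sqrt{\gamma'^2q_0^2+2\gamma'\Big(\alpha-\frac{m^2}{4v^2}\Big)_+}\ . \tag{40}$$

Within (34) and (35), section 4.4 shows that the vacuum is long-lived in the whole region

$$\frac uv\ge\frac{\lambda\sin2\beta}{2\,[\lambda^2+w_+(35\ {\rm GeV})]}\,\frac Av . \tag{41}$$

Up to relative corrections of order $v^2/u^2$, this reads

$$m_{Z_2}\ge M_A\sin2\beta\,\sqrt{\frac{\gamma'}{2\,[\lambda^2+w_+(35\ {\rm GeV})]}}\ . \tag{42}$$

The lifetime imposes no upper limit on $m_{Z_2}$ in this domain.

There is a matching necessary condition. Along $K=\Phi=0$ and $\delta=(q_0+w/\gamma')\sigma$ one has exactly

$$V-V_0=\frac{m_h^2}{4v^2}\,\sigma^2+e(S-u)^2|H|^2 .$$

A local minimum thus requires $m_h^2\ge-e(q_0+w/\gamma')^2v^4/u^2$. The Hessian is affine in $e$, so local stability cannot return at larger $e$ once it is lost. Up to this small correction, (41) and (42) are necessary when $w_+(35\ {\rm GeV})$ is replaced by $w_+(0)$.

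The requirement of a global minimum can be much more restrictive. A D-flat direction of the familiar type [19] shows this. Take neutral Higgs fields with

$$\delta_1=\delta_2=\delta=u^2\tan^2\beta-u^2-v_2^2 .$$

This is an admissible configuration for $\tan\beta\ge1$, and it has $r_1=rr_2$. Equation (18) then gives

$$V-V_0=\Big(3\lambda^2-\frac{\lambda A}{u\tan\beta}\Big)\delta^2 .$$

Unless $\delta$ happens to vanish, a global minimum requires $A\le3\mu\tan\beta$, that is,

$$m_{Z_2}\ge\sqrt{\frac{2\gamma'}{3}}\ \frac{M_A\cos\beta}{\lambda}. \tag{43}$$

This limit diverges as $\lambda\to0$, whereas (42) stays finite whenever $w_+>0$.

As an example, take the $\xi_-$ model with $\chi=0$, $g_X=g_Y$, $\tan\beta=10$ and $\lambda=0.05$. The stationary point is a saddle for $m_{Z_2}/M_A\lesssim0.168$ and is long-lived for $m_{Z_2}/M_A\gtrsim0.178$. The physical limit is thus located to within about 6%. A global minimum would need $m_{Z_2}/M_A\gtrsim0.59$, and imposing it would discard all the viable vacua in between.

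## 5 Summary

We have derived the lower bound (33) on the bounce action in the $\mu$-problem solvable extra U(1) models. It includes the kinetic term mixing and all scalar fields, and it is attained in the limit (37).

For the $\eta$ and $\xi_-$ models in the domain (34), (35), every stationary point with $m_h\ge35$ GeV is a long-lived minimum. In the regime of a heavy extra gauge boson, the region obtained in [5] from stationarity and naturalness is thereby replaced by the analytic region (41), in which longevity is proved. At large $\tan\beta$ its boundary lies close to that of local stability. For small $\lambda$ it extends far beyond the region of absolute stability.

The analysis concerns the tree-level action in flat space at zero temperature, with the usual dimensional estimate of the prefactor. It does not address loop corrections or the thermal history. The uniform statement (36) leaves open the strip $0<m_h<35$ GeV with $w>0$, spectra lighter than (35), and $\lambda>0.2$. The example (39) shows that it cannot hold for all perturbative $\lambda$.

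## Appendix

We bound $\kappa$ in the domain (34), (35). Equations (1), (2), (4) and Table 1 give $|q_a|\le1$, $q_{1,2}>0$ and $|d|\le0.6$ in both models. For $\tan\beta\ge1$ they also give

$$\begin{aligned}
\xi_-:\quad&0.0849\le\gamma'\le0.2101,\quad 0.21\le q_2\le q_0\le0.5,\quad \bar q=q_1,\\
&\zeta_2\ge0.126,\quad \zeta_1\le0.663,\quad 0<\zeta_1-\zeta_2\le0.408;\\
\eta:\quad&0.0566\le\gamma'\le0.1401,\quad 0.5\le q_0\le0.8,\quad \bar q\le0.95 .
\end{aligned}$$

Conditions (35) imply $\nu\le0.04$.

For $w\le0$ we have $|w|\le0.04$ and $1/\gamma'+d^2/4\gamma<19$, so (24) holds. Equation (25) gives $\kappa_H\le0.015$ and $R>10v$. Thus $\kappa\le0.0432$ and $B>600$.

Now let $w>0$ and $m_h\ge35$ GeV. Then $\alpha-\omega\ge0.01$, while $\alpha\le0.06875t^2+0.01s^2$. Hence $0<\omega\le0.05875t^2$, and $0<t\le1$. The ratio $w_1=w/t$ therefore satisfies

$$2q_0w_1+\frac{w_1^2}{\gamma'}\le0.1175 . \tag{44}$$

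In the $\xi_-$ model put $x=w_1/\sqrt{\gamma'}$. Since $2q_i\sqrt{\gamma'}=\zeta_i$, Eq. (44) implies $x^2+\zeta_2x\le0.1175$, so $x\le0.286$. Moreover $w_1\bar q=x\zeta_1/2$ and $w_1|d|=x(\zeta_1-\zeta_2)/2$.

In the $\eta$ model, Eq. (44) implies $w_1+w_1^2/\gamma'\le0.1175$. Hence $w_1\le0.077$ and $w_1/\gamma'\le1.03$.

With $\tau=\omega/w=q_0+w/2\gamma'$, both models therefore obey

$$w\bar q\le0.095\,t,\qquad w|d|\le0.0585\,t,\qquad w\le0.132,\qquad 0.21\le\tau\le1.32 . \tag{45}$$

Choose $p=\gamma t/5$ in (27). Then $a\le0.034t^2\le0.034t$, $b\le0.1225t$ and $|2p-wd|\le0.1135t$. The maximum in (29) is increasing and homogeneous in $(a,b)$, so

$$\kappa_H\le\frac{0.1225^2}{4(0.0885)}\,t+0.037\,ts\le0.0054+0.037\,t(1+s)\le0.0535 . \tag{46}$$

The last step uses $t(1+s)\le3\sqrt3/4$ for $s^2+t^2=1$.

To bound $R$, note that $\gamma t/\sqrt\alpha\le\sqrt{2\gamma}\le0.525$ and $s^2\alpha\le\gamma/8+\lambda^2/4\le0.165^2$. From $D\le s(2\theta\gamma t+w|d|)$ we get

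$$\frac{D^2}{4\theta w}\le\tau\Big(\frac{s\gamma t}{\sqrt\alpha}+\frac{s\sqrt\alpha\,|d|}{2\tau}\Big)^2\le\tau\Big(0.525+\frac{0.05}{\tau}\Big)^2\le0.42 .$$

The last function of $\tau$ is convex, so only the endpoints in (45) need checking. The first entry of (31) is thus at most $(42+2.64+1)/(2u^2)<25/u^2$. The second is at most $0.37/M^2$. Both are below $1/(100v^2)$, so $R\ge10v$. Consequently

$$\kappa\le\frac{0.0535}{0.98^2}+0.0032<0.059,\qquad B>\frac{8\pi^2}{3(0.059)}>440 ,$$

which proves (36).

## References

[1] J. E. Kim and H. P. Nilles, Phys. Lett. **B138**, 150 (1984).

[2] D. Suematsu and Y. Yamagishi, Int. J. Mod. Phys. **A10**, 4521 (1995).

[3] M. Cvetič, D. A. Demir, J. R. Espinosa, L. Everett and P. Langacker, Phys. Rev. **D56**, 2861 (1997).

[4] B. Holdom, Phys. Lett. **B166**, 196 (1986); K. S. Babu, C. Kolda and J. March-Russell, Phys. Rev. **D54**, 4635 (1996).

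[5] D. Suematsu, *Vacuum Structure of the μ-Problem Solvable Extra U(1) Models*, hep-ph/9808409.

[6] ATLAS Collaboration, Phys. Lett. **B796**, 68 (2019).

[7] A. Ahriche and S. Nasri, arXiv:1008.3106; E. Senaha, arXiv:1308.3389.

[8] Y. Kanehata, T. Kobayashi, Y. Konishi, O. Seto and T. Shimomura, arXiv:1103.5109.

[9] J. Beuria, U. Chattopadhyay, A. Datta and A. Dey, arXiv:1612.06803; M. E. Krauss, T. Opferkuch and F. Staub, arXiv:1703.05329.

[10] J. E. Camargo-Molina, B. O'Leary, W. Porod and F. Staub, arXiv:1212.4146; arXiv:1307.1477.

[11] W. G. Hollik, G. Weiglein and J. Wittbrodt, arXiv:1812.04644.

[12] R. Sato and M. Takimoto, arXiv:1707.01099.

[13] S. F. King, S. Moretti and R. Nevzorov, Phys. Rev. **D73**, 035009 (2006).

[14] S. Coleman, Phys. Rev. **D15**, 2929 (1977); S. Coleman, V. Glaser and A. Martin, Commun. Math. Phys. **58**, 211 (1978).

[15] T. Aubin, J. Diff. Geom. **11**, 573 (1976); G. Talenti, Ann. Mat. Pura Appl. **110**, 353 (1976).

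[16] H. Brezis and E. H. Lieb, Commun. Math. Phys. **96**, 97 (1984).

[17] H. Komatsu, Phys. Lett. **B215**, 323 (1988).

[18] S. Fubini, Nuovo Cim. **A34**, 521 (1976); G. Busoni, F. Goertz, N. Krishnan and R. Wielian, arXiv:2608.00216.

[19] J. M. Frère, D. R. T. Jones and S. Raby, Nucl. Phys. **B222**, 11 (1983).
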